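# Global solutions, exact decay and a sharp well-posedness threshold for the time-fractional Jordan–Moore–Gibson–Thompson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat all eight nonlinear time-fractional JMGT equations of Kaltenbacher and Nikolić, for every order $\alpha\in(0,1]$. We prove global well-posedness for small data, find the long-time profile, and obtain the rate $O(1-\alpha)$, uniformly in time, for the limit $\alpha\to1$. We also prove local well-posedness for large data. For the equations of type II this requires an explicit pointwise condition on the data, whose constant is sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\le3$, be a smooth bounded domain and let $A=-\Delta$ with Dirichlet conditions. Fix $\tau,c,\delta>0$ and $k,\ell\in\mathbb R$. We study

$$
\mathcal L\psi+\partial_t\big(k\psi_t^2+\ell|\nabla\psi|^2\big)=f,\qquad(\psi,\psi_t,\psi_{tt})(0)=d=(\psi_0,\psi_1,\psi_2),\tag{1}
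$$

$$
\mathcal L\psi=\tau^\gamma D^\gamma\psi_{tt}+\psi_{tt}+c^2A\psi+\tau^\gamma c^2D^\gamma A\psi+\delta D^\beta A\psi .
$$

Here $D$ is the Caputo derivative, $0<\gamma\le1$ and $\gamma\le\beta<2$. The models of [1] are the Westervelt ($\ell=0$) and Kuznetsov ($\ell\ne0$) forms of four cases:

| Type | 0 (unnumbered in [1]) | I | II | III |
|---|---|---|---|---|
| $(\gamma,\beta)$ | $(\alpha,1)$ | $(\alpha,2-\alpha)$ | $(\alpha,\alpha)$ | $(1,2-\alpha)$ |

### Previous results

- Kaltenbacher and Nikolić [1] proved local well-posedness for type III. For types 0 and I they needed $\ell=0$, $\alpha>1/2$, a finite time $T$, and smallness of the data depending on $T$. They treated type II only in the linear case. Their limits $\alpha\to1$ hold on finite intervals and have no rate.
- Kaltenbacher and Nikolić [2] and Nikolić [3] obtained finite-time results, uniform in $\tau$, for types 0, I and III. These include gradient nonlinearities, under various restrictions on $\alpha$ and the data. Type II is excluded in [2]. For that operator, Meliani [4] and Kaltenbacher and Rundell [5] give linear results.
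- Meliani and Said-Houari proved continuation criteria [6] and small-data global existence [7] for equations with leading term $\tau\psi_{ttt}$. The global result concerns the modified damping $D^{1-\alpha}A(\tau\psi_t+\psi)$, with $k=0$, $\psi_1=-\psi_0/\tau$ and $\nabla\psi_0|_{\partial\Omega}=0$. They leave the long-time behaviour open.
- For the integer-order Westervelt form, global existence and exponential decay are due to Kaltenbacher, Lasiecka and Pospieszalska [8]. See also the survey [10].

### What is new

To my knowledge, for $\alpha<1$ the theorems below give:

1. the first nonlinear well-posedness theorem for type II, together with its sharp threshold;
2. global solutions of all eight models, with no algebraic restriction on the data;
3. their long-time asymptotics;
4. a convergence rate as $\alpha\to1$, valid for all time.

Theorem 1 also removes the restrictions of [1] on $\alpha$, $\ell$ and the size of the data for types 0 and I. We keep $\tau$ fixed, and we do not treat the modified damping of [7].

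The main observation is that the Laplace symbol of $\mathcal L$ satisfies the elliptic-type bound $|L(s,\lambda)|\gtrsim|s|^2+\lambda$ for $\operatorname{Re}s\ge0$, uniformly in the orders. Frequency-domain methods for Volterra equations are classical [11], as is the use of singular kernels to control nonlinear terms [12]. Section 6 follows the Lax–Mizohata approach to instability; compare [13].

## 2. Results

Write $V^r=D(A^{r/2})$, with norm $\|\cdot\|_r$ and dual $V^{-r}$. Thus $V^1=H_0^1$, $V^2=H^2\cap H_0^1$, and $H^1\subset V^r$ for $r<1/2$.

Let $g_\mu(t)=t^{\mu-1}/\Gamma(\mu)$ for $t>0$ and real $\mu$, so that $g_0=g_{-1}=\dots=0$. Let $I^\mu=g_\mu*$ for $\mu>0$ and $I^0=\mathrm{id}$. Then $D^\beta\psi=I^{1-\beta}\psi_t$ if $\beta\le1$, and $D^\beta\psi=I^{2-\beta}\psi_{tt}$ if $\beta>1$.

Fix any $\eta\in(0,1/2]$ and $0<\varepsilon\le\eta/10$, and assume

$$\eta\le\gamma\le1,\qquad\gamma\le\beta\le2-\eta.\tag{2}$$

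This covers all four types for $\alpha\in[\eta,1]$. Set

$$\kappa=2+\gamma-\beta\in[2\eta,2],\qquad\rho=\frac{(1-\beta)_+}{\kappa}\le\frac{1-\eta}2,\qquad\chi=\mathbf 1_{\{\beta>1\}}.$$

The data norm is

$$\|d\|=\|\psi_0\|_{2+\rho}+\|\psi_1\|_2+\|\psi_2\|_1+|\ell|\big(\|\psi_0\|_{H^3}+\|\psi_1\|_{H^3}\big).$$

Terms multiplied by $\ell$ are omitted when $\ell=0$. For an interval $J$, put

$$S_J(\psi)=\sup_J\big(\|\psi\|_2+\|\psi_t\|_{3/2+\varepsilon}+|\ell|\|\psi\|_{H^{5/2+\varepsilon}}\big),\qquad E_J(\psi)=\|\psi_t\|_{L^2(J;V^2)}+\|\psi_{tt}\|_{L^2(J;V^1)}.$$

The space $X_J$ has norm $S_J+E_J$, and its elements are required to be continuous in the norms occurring in $S_J$. The subscripts $T$ and $\infty$ stand for $[0,T]$ and $[0,\infty)$.

A **solution** on $[0,T]$ is a function $\psi\in X_T$ with $\psi(0)=\psi_0$, $\psi_t(0)=\psi_1$ and

$$\psi_{tt}=\psi_2+I^\gamma h,\qquad h=:D^\gamma\psi_{tt}\in L^2(0,T;L^2),$$

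that satisfies the equation in $L^2(0,T;L^2)$. For $\gamma>1/2$ this gives $\psi_{tt}\in C([0,T];L^2)$ and $\psi_{tt}(0)=\psi_2$. For $\gamma\le1/2$ it is the usual meaning of that initial condition for $L^2$ sources [14].

Call the case $\beta=\gamma<1$ **critical**. It is type II with $\alpha<1$. In this case a pair $(z_0,z_1)$ is **admissible** if

$$\min_{\overline\Omega}\Big(1+2kz_1-\frac{2|\ell|}{c_\infty}|\nabla z_0|\Big)>\frac{c^2}{c_\infty^2},\qquad c_\infty^2=c^2+\delta\tau^{-\gamma}.\tag{H}$$

In all other cases every pair is admissible.

**Theorem 1 (large data).**

(a) Let $\|d\|<\infty$ and $f\in L^2(0,1;V^1)$, and let $(\psi_0,\psi_1)$ be admissible. There is $T>0$ such that (1) has a solution on $[0,T]$ for all data and sources near $(d,f)$. The solution depends Lipschitz continuously on them in $X_T$, and $(\psi,\psi_t)$ stays admissible.

(b) If $(\psi,\psi_t)$ is admissible throughout $[0,T]$, then $\psi$ is the only solution there with its data and source.

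(c) In the critical case, let $\psi_0,\psi_1\in C_c^\infty(\Omega)$. Suppose that $\nabla\psi_0$ and $\psi_1$ are constant on a ball, and that there

$$1+2k\psi_1-2|\ell||\nabla\psi_0|/c_\infty<c^2/c_\infty^2.$$

Choose $f$ so that $\bar\psi=\psi_0+t\psi_1$ is a solution. Then there are no $T,C,m$ such that, for every $\psi_2\in C_c^\infty(\Omega)$ small in $H^m$, problem (1) has a solution with

$$\|\psi-\bar\psi\|_{H^1((0,T)\times\Omega)}\le C\|\psi_2\|_{H^m}.$$

Thus the usual nondegeneracy condition $1+2k\psi_1>0$ is not enough for type II. For $\ell=0$, (H) has the form of the classical MGT stability condition [9]. When $\alpha<1$ it governs local well-posedness itself.

**Theorem 2 (global solutions).** There are $M_0,C>0$, independent of $(\gamma,\beta)$ in (2), with the following property. If

$$M:=\|d\|+\|f\|_{L^2(\mathbb R_+;V^1)}\le M_0,$$

then (1) has a unique global solution, and $\|\psi\|_{X_\infty}\le CM$.

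**Theorem 3 (asymptotics).** Let $(\gamma,\beta)\ne(1,1)$, $\|d\|<\infty$ and $\|f\|_{L^2(t,t+1;V^1)}\le C(1+t)^{-3}$. Let $\psi\in X_\infty$ be a solution of any size. Define

$$\Psi(t)=\tau^\gamma g_{1-\gamma}(t)\big(\psi_0+c^{-2}A^{-1}\psi_2\big)+\frac\delta{c^2}\big(g_{1-\beta}(t)\psi_0+\chi g_{2-\beta}(t)\psi_1\big).$$

Let $\nu=\min(\gamma,\beta-1)$ if $\chi\psi_1\ne0$, and $\nu=\gamma$ otherwise. Then, as $t\to\infty$,

$$\|\psi(t)-\Psi(t)\|_2=O(t^{-\nu-\gamma}),\qquad\|\psi_t(t)-\Psi'(t)\|_{3/2+\varepsilon}=o(t^{-1-\nu}).$$

For generic data, $\psi$ therefore decays exactly like $t^{-\alpha}$ for types 0 and II, like $t^{-\min(\alpha,1-\alpha)}$ for type I, and like $t^{\alpha-1}$ for type III.

**Theorem 4 (integer-order limit).** In Theorem 2, with $M_0$ decreased if necessary, assume $\chi\psi_1=0$. Let $\varphi$ be the solution for $\gamma=\beta=1$ with the same data and source. Then

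$$\sup_{t\ge0}\big(\|\psi-\varphi\|_{5/4}+\|\psi_t-\varphi_t\|_{1/4}\big)\le CM\big(|1-\gamma|+|1-\beta|\big).$$

For each of the four types, the resulting order $1-\alpha$ cannot be improved in general.

The condition $\chi\psi_1=0$ also occurs in [1]. It reflects the fact that $D^\beta\psi\to\psi_t-\psi_1$ as $\beta\downarrow1$.

Implied constants are uniform under (2), except in Sections 5–7 and where stated. We write $\langle s\rangle=1+|s|$.

## 3. The symbol

For $\lambda\ge\lambda_1=\min\operatorname{spec}A$, define

$$a=1+\tau^\gamma s^\gamma,\quad b=c^2a+\delta s^\beta,\quad L=as^2+\lambda b,\quad R=1/L,\quad W=\langle s\rangle^{2+\gamma}+\lambda\langle s\rangle^\beta.$$

For $|\arg s|\le\pi/2+\pi\eta/8$, the summands of $a$ and $b$ lie in a sector of opening at most $\pi-\pi\eta/4$. Hence $|a|\approx\langle s\rangle^\gamma$ and $|b|\approx\langle s\rangle^\beta$ there.

**Lemma 5.** For $\operatorname{Re}s\ge0$,

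$$|L|\gtrsim W\Big(\langle s\rangle^{-\gamma}+\beta-\gamma+\frac{\operatorname{Re}s}{\langle s\rangle}\Big)\ge\langle s\rangle^2+\lambda.\tag{3}$$

Moreover, there is $\varpi=\varpi(\lambda)\ge1$ with $\varpi^\kappa\approx\lambda$ such that

$$|L(i\omega,\lambda)|\gtrsim W\,\frac{\big||\omega|-\varpi\big|}{|\omega|+\varpi}.\tag{4}$$

*Proof.* For $|s|\le r_0$ with $r_0$ small, $|L|\gtrsim\lambda\approx W$. Otherwise write $s=re^{i\theta}$ and $L=as(s+\lambda q)$, where $q=b/(as)=c^2/s+\delta s^{\beta-1}/a$. Then

$$\operatorname{Re}q\ge\frac{\delta r^{\beta-1}}{|a|^2}\Big(\cos((\beta-1)\theta)+\tau^\gamma r^\gamma\cos((\beta-1-\gamma)\theta)\Big).$$

The first cosine is at least $\sin(\pi\eta/2)$. The second is at least $\sin(\pi(\beta-\gamma)/2)\gtrsim\beta-\gamma$. Since $|q|\approx r^{\beta-1-\gamma}$, we obtain

$$\operatorname{Re}q/|q|\gtrsim r^{-\gamma}+\beta-\gamma.$$

Any nonzero complex numbers satisfy

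$$|z+w|\ge\tfrac12(|z|+|w|)\Big|\frac z{|z|}+\frac w{|w|}\Big|.$$

Take $z=s$ and $w=\lambda q$, and bound the last modulus below by the real part. This proves (3).

For (4) we may take $\omega>0$. Put $\phi(\omega)=\omega^2|a(i\omega)|/|b(i\omega)|$. Then $|L|\ge|b||\phi-\lambda|$. For $\omega\ge1$ we have $\phi\approx\omega^\kappa$ and $|b|(\phi+\lambda)\approx W$. With $s=i\omega$,

$$\frac{\omega\phi'}\phi=\kappa-\operatorname{Re}\frac\gamma a+c^2\operatorname{Re}\frac{\beta+(\beta-\gamma)\tau^\gamma s^\gamma}{b}=\kappa+O\Big(\frac1{\log\omega}\Big).$$

The error is uniform because $x\omega^{-x}\le1/\log\omega$ for $x\ge0$. So $\omega\phi'/\phi\ge\eta$ for $\omega\ge\omega_*$, with a uniform $\omega_*\ge1$.

If $\lambda\ge\phi(2\omega_*)$, define $\varpi\ge2\omega_*$ by $\phi(\varpi)=\lambda$. For $\omega\ge\omega_*$,

$$\frac{|\phi-\lambda|}{\phi+\lambda}\ge\tanh\Big(\frac\eta2\Big|\log\frac\omega\varpi\Big|\Big)\ge\eta\,\frac{|\omega-\varpi|}{\omega+\varpi}.$$

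For bounded $\omega$, (3) gives $|L|\gtrsim W$.

If $\lambda<\phi(2\omega_*)$, then $as^2$ dominates for large $\omega$. Hence $|L|\gtrsim W$ for all $\omega$, and we take $\varpi=1$. ∎

Let $K_p(r)=\|\langle\omega\rangle^rR(i\omega,\lambda)\|_{L^p(d\omega)}$ and $\Lambda=\log(2+\lambda)$. Then

$$
\begin{aligned}
K_2(r)&\lesssim\lambda^{-1}+\varpi^{r-(3+\gamma)/2}&&(-1\le r\le1+\gamma),\\
K_1(r)&\lesssim(\lambda^{-1}+\varpi^{r-1-\gamma})\Lambda&&(-1\le r\le\gamma).
\end{aligned}
$$

To see this, integrate the following consequences of Lemma 5:

$$|R|\lesssim\begin{cases}\lambda^{-1}\langle\omega\rangle^{-\beta},&|\omega|\le\varpi/2,\\ \varpi^{-1-\gamma}\big(\big||\omega|-\varpi\big|+\varpi^{1-\gamma}\big)^{-1},&\varpi/2\le|\omega|\le2\varpi,\\|\omega|^{-2-\gamma},&|\omega|\ge2\varpi.\end{cases}$$

In the first region use $\langle\omega\rangle^{r-\beta}\lesssim(1+\varpi^{r-\beta+j})\langle\omega\rangle^{-j}$, with $j=(1+\gamma)/2$ for $p=2$ and $j=1$ for $p=1$.

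Put $\beta'=\min(\beta,1)$. Substitute $\lambda\approx\varpi^\kappa$ and $\lambda^\rho\approx\varpi^{(1-\beta)_+}$, and use $\kappa\le2$ and $\gamma\le\beta'\le(1+\beta)/2$. This gives

$$
\begin{gathered}
K_2(0)\lesssim\min(\lambda^{\rho/2-1},\lambda^{-(3+\gamma)/4}),\qquad K_2(1)\lesssim\min(\lambda^{(\rho-1)/2},\lambda^{-(1+\gamma)/4}),\\
K_2(\gamma)\le K_2(\beta')\lesssim\lambda^{-1/2},\qquad K_2(1+\gamma)+\lambda K_2(\beta-1)\lesssim1,\\
K_1(0)\lesssim\lambda^{\rho/2-(3+\gamma)/4}\Lambda,\qquad\lambda^{1/2}K_1(\gamma)+\lambda K_1(\beta'-1)\lesssim\Lambda.
\end{gathered}\tag{5}
$$

## 4. The linear estimate and global existence

The term $\nabla\psi\cdot\nabla\psi_t$ need not vanish on $\partial\Omega$, so we use its time regularity instead. Let $Y_J$ consist of pairs $H=(F,G)$ with norm

$$\|H\|_{Y_J}=\|F\|_{L^2(J;V^1)}+\|G\|_{H^1(J\times\Omega)}.$$

In an equation, $H$ stands for $F+G$. Let $Y_T^0$ be the subspace where $G(0)=0$.

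**Proposition 6.** The problem $\mathcal L\psi=H$ with data $d$ has a unique solution, and

$$\|\psi\|_{X_\infty}+|\ell|\sup_t\|\psi\|_{H^{5/2+5\varepsilon/4}}\lesssim M_1:=\|d\|+\|H\|_{Y_\infty}+\|G(0)\|_\rho.\tag{6}$$

*Proof.* Expand in eigenfunctions of $A$. Each coefficient of $h$ solves a Volterra equation of the second kind, whose kernel is a combination of functions $g_\mu$ with $\mu>0$. It is therefore uniquely and causally determined, and has a Laplace transform. Transforming gives

$$L\hat\psi=\hat F+\hat G+\tau^\gamma s^{\gamma-1}(\psi_2+c^2\lambda\psi_0)+\delta\lambda s^{\beta-1}\psi_0+\chi\delta\lambda s^{\beta-2}\psi_1+a(s\psi_0+\psi_1).\tag{7}$$

*Step 1: the derivatives.* Put $u=\psi_t$, $v=\psi_{tt}$ and $g=G(0)-c^2\lambda\psi_0$. Then

$$
\begin{aligned}
\hat u&=R\big[s\hat F+\widehat{G_t}+g+\tau^\gamma s^\gamma\psi_2+(as+\chi\delta\lambda s^{\beta-1})\psi_1\big],\\
\hat v&=R\big[s^2\hat F+s\widehat{G_t}+sg+\tau^\gamma s^{1+\gamma}\psi_2-\lambda(b-\chi\delta s^\beta)\psi_1\big].
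\end{aligned}\tag{8}
$$

For fixed $\lambda$ we have $R=O(\langle s\rangle^{-2-\gamma})$ in the closed right half-plane. Both expressions thus lie in the Hardy space $H^2$, and Plancherel's theorem applies on $i\mathbb R$. We claim that

$$\lambda\|u\|_{L^2}+\lambda^{1/2}\|v\|_{L^2}+\frac{\lambda^{(3+\gamma)/4}}\Lambda\sup|u|\lesssim\lambda^{1/2}\|F\|_{L^2}+\|G_t\|_{L^2}+\lambda^{\rho/2}|g|+\lambda^{1/2}|\psi_2|+\lambda|\psi_1|.$$

For $F$ and $G_t$, the $L^2$ bounds follow from (3). The supremum is bounded by a multiple of $K_2(1)\|F\|_{L^2}+K_2(0)\|G_t\|_{L^2}$. The other terms contribute the following factors:

| Term | $\Vert u\Vert_{L^2}$ | $\Vert v\Vert_{L^2}$ | $\sup\lvert u\rvert$ |
|---|---|---|---|
| $g$ | $K_2(0)$ | $K_2(1)$ | $K_1(0)$ |
| $\psi_2$ | $K_2(\gamma)$ | $K_2(1+\gamma)$ | $K_1(\gamma)$ |
| $\psi_1$ | $K_2(1+\gamma)+\lambda K_2(\beta-1)$ | $\lambda K_2(\beta')$ | $1+\lambda K_1(\beta'-1)$ |

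The last row uses $|b-\chi\delta s^\beta|\lesssim\langle s\rangle^{\beta'}$. Its last entry uses $\hat u=(\psi_1+\hat u+\hat v)/(1+s)$ and the bound on $\|u\|_{L^2}$. The claim now follows from (5).

Square and sum over the modes. Since $4\varepsilon\le\gamma/2-\eta/10$, we obtain $\psi_t\in C([0,\infty);V^{3/2+4\varepsilon})$ and

$$E_\infty(\psi)+\sup_t\|\psi_t\|_{3/2+4\varepsilon}\lesssim M_1.$$

*Step 2: the function $\psi$.* Rearranging (7) gives

$$A\hat\psi=\frac{\hat F+\hat G-a\hat v}b+\frac{\tau^\gamma s^{\gamma-1}}b\psi_2+\frac{b-c^2}{sb}A\psi_0+\frac{\chi\delta s^{\beta-2}}bA\psi_1.\tag{9}$$

Since $1/b$ and $a/b$ are bounded, the first term is the transform of a function of norm $\lesssim M_1$ in $L^2(\mathbb R_+;H^1)$.

The three remaining scalar factors are holomorphic and $O(1/|s|)$ in a sector of half-angle greater than $\pi/2$. Such functions are Laplace transforms of bounded functions, with a bound depending only on the angle and the $O$-constant [15, Theorem 2.6.1].

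Hence $\|\psi\|_{L^2(t,t+1;V^2)}\lesssim M_1$ for all $t$. With Step 1, this bounds $\sup_t\|\psi\|_2$.

If $\ell\ne0$, elliptic regularity also gives $\|\psi\|_{L^2(t,t+1;H^3)}\lesssim M_1$. For $0<r\le1$, the mean $m_r$ of $\psi$ over $[t,t+r]$ then satisfies

$$\|m_r\|_{H^3}\lesssim r^{-1/2}M_1,\qquad\|\psi(t)-m_r\|_{H^{3/2+4\varepsilon}}\lesssim rM_1.$$

Thus $\psi(t)$ is bounded in

$$(H^{3/2+4\varepsilon},H^3)_{2/3,\infty}=B^{5/2+4\varepsilon/3}_{2,\infty}\subset H^{5/2+5\varepsilon/4}.$$

Continuity in $H^{5/2+\varepsilon}$ follows by interpolation.

*Step 3: the equation holds in $L^2(0,T;L^2)$.* It suffices to show that $D^\beta A\psi$ lies in this space, since the equation then gives the same for $h$. For $\beta\le1$ this follows from Step 1.

For $\beta>1$, the transform of $D^\beta A\psi$ is

$$\lambda s^\beta R\big[\hat F+\hat G+\tau^\gamma s^{\gamma-1}\psi_2-c^2\lambda s^{-1}\psi_0-c^2\lambda as^{-2}\psi_1\big].$$

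On $\operatorname{Re}s=1$, (3) gives $|\lambda s^\beta R|\le C_{\beta,\gamma}\min(1,\lambda^{1/2}|s|^{-\kappa/2})$. Use the second bound for $\psi_2$, noting that $\gamma-1-\kappa/2<-1/2$. Use the first bound for the other terms. Plancherel's theorem finishes the proof. ∎

A source in $Y_T^0$ extends to $\mathbb R_+$ by even reflection at $T$ and then by zero. So, for zero data,

$$\|\psi\|_{X_T}\lesssim\|H\|_{Y_T}\qquad(H\in Y_T^0),\tag{10}$$

with a constant independent of $T$.

Define the symmetric bilinear map

$$N(\psi,\varphi)=\big(k\,\partial_t(\psi_t\varphi_t),\ \ell\,\partial_t(\nabla\psi\cdot\nabla\varphi)\big).$$

The space $H^{3/2+\varepsilon}$ embeds in $L^\infty\cap W^{1,3}$, so it multiplies $H^1$ and $H_0^1$. Also

$$\partial_t^2(\nabla\psi\cdot\nabla\varphi)=\nabla\psi_{tt}\cdot\nabla\varphi+2\nabla\psi_t\cdot\nabla\varphi_t+\nabla\psi\cdot\nabla\varphi_{tt},$$

and the middle term is estimated in $L^\infty L^3\cdot L^2L^6$. Therefore, uniformly in $J$,

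$$\|N(\psi,\varphi)\|_{Y_J}\lesssim S_J(\psi)E_J(\varphi)+E_J(\psi)S_J(\varphi).\tag{11}$$

**Proof of Theorem 2.** Consider the closed set of $\psi\in X_\infty$ with $(\psi,\psi_t)(0)=(\psi_0,\psi_1)$ and $\|\psi\|_{X_\infty}\le CM$. Map $\psi$ to the linear solution with data $d$ and source $(f,0)-N(\psi,\psi)$.

The trace $G(0)=-2\ell\nabla\psi_0\cdot\nabla\psi_1$ does not depend on $\psi$, and $\|G(0)\|_\rho\lesssim\|G(0)\|_{H^1}\lesssim M^2$. By (6) and (11), the map is a contraction of this set for a suitable $C$ and small $M_0$.

In the critical case $c^2/c_\infty^2$ is uniformly below $1$. So the solution satisfies (H) at all times when $M_0$ is small. Uniqueness among all solutions follows from Theorem 1(b), proved next. ∎

## 5. Large data: proof of Theorem 1(a) and (b)

Let $z=(z_0,z_1)$ be admissible, with $z_1\in V^{3/2+\varepsilon}$ and $\ell z_0\in H^{5/2+\varepsilon}$. Put $p=2\ell\nabla z_0$ and

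$$Q_zw=(2kz_1w_{tt},\ p\cdot\nabla w_t).$$

As in (11), $\|Q_zw\|_{Y_T}\le C_zE_T(w)$.

**Lemma 7.** For small $T$ and $H\in Y_T^0$, the problem $\mathcal Lw+Q_zw=H$ with zero data has a unique solution. It satisfies $\|w\|_{X_T}\le C_z\|H\|_{Y_T}$, with $C_z$ independent of $T$.

*Proof.* In the noncritical case, $\beta>\gamma$ or $\gamma=1$. Then (3) gives $|L|\gtrsim T^{-\gamma}(\langle s\rangle^2+\lambda)$ on $\operatorname{Re}s=1/T$. By (8), the solution of $\mathcal Lw=H$ satisfies $E_T(w)\lesssim T^\gamma\|H\|_{Y_T}$. A Neumann series in $Y_T^0$ and (10) prove the lemma.

In the critical case, put $\mu=1+2kz_1-c^2/c_\infty^2$. The transformed operator is

$$P(s)=bA+(a+2kz_1)s^2+sp\cdot\nabla=b\,(A+c_\infty^{-2}s^2)+\mu s^2+sp\cdot\nabla.$$

Condition (H) says that $\mu-|p|/c_\infty\ge m_0>0$.

*Step 1.* We show that, for large $\operatorname{Re}s$,

$$|s|^2\|w\|_0+\|w\|_2\lesssim\|P(s)w\|_0\qquad(w\in V^2).\tag{12}$$

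The formula for $P$ and the inequality $\|w\|_1^2\le\|w\|_0\|w\|_2$ give $\|w\|_2\lesssim|s|^2\|w\|_0+\|Pw\|_0$. So if (12) fails, there is a sequence with

$$\operatorname{Re}s\to\infty,\qquad\|w\|_0=1,\qquad\|Pw\|_0=o(|s|^2),\qquad\|w\|_1=O(|s|).$$

By conjugation we may assume $\operatorname{Im}s\ge0$.

Pair $Pw$ with $\zeta w$, where $\zeta$ is real and smooth, and divide by $b|s|^2$. Since $|b|\to\infty$,

$$|s|^{-2}\int\zeta|\nabla w|^2+c_\infty^{-2}\frac{s^2}{|s|^2}\int\zeta|w|^2\to0.$$

By uniform approximation this holds for all $\zeta\in C(\overline\Omega)$. Taking $\zeta=1$ shows that $s/|s|\to i$. Taking $\zeta=|p|$ and using Cauchy–Schwarz gives

$$|s|^{-1}|(p\cdot\nabla w,w)|\le c_\infty^{-1}\int|p||w|^2+o(1).$$

Moreover, $\operatorname{Re}(p\cdot\nabla w,w)=o(|s|)$. This follows by integration by parts for smooth $p$, and then by uniform approximation.

The bounded real quantity

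$$Z=\int\mu|w|^2+|s|^{-1}\operatorname{Im}(p\cdot\nabla w,w)$$

therefore satisfies $Z\ge m_0-o(1)$. Pairing $Pw$ with $w$ now yields

$$\|w\|_1^2+c_\infty^{-2}s^2=b^{-1}|s|^2\,(Z+o(1)).$$

The left side has nonnegative imaginary part. Since $b/|b|\to e^{i\pi\gamma/2}$, the right side eventually has negative imaginary part. This contradiction proves (12).

The operator $P(s):V^2\to L^2$ is a compact perturbation of $bA$. By (12) it is therefore invertible, and its inverse is holomorphic in $s$.

*Step 2.* For $F\in V^1$ and $G\in L^2$, the function $w=P(s)^{-1}(F+G)$ satisfies

$$|s|^2\|w\|_1+|s|\|w\|_2\lesssim\|F\|_1+|s|\|G\|_0.\tag{13}$$

For $F=0$ this follows from (12) by interpolation. In general put $y=F/(a+2kz_1)$, so that $\|y\|_1\lesssim|a|^{-1}\|F\|_1$. Let $w_0=s^{-2}\Pi y$, where $\Pi$ is the spectral projection of $A$ onto $[0,|s|^2]$. Then $w_0$ satisfies the bound (13). Since $|a|\approx|b|$,

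$$\|Pw_0-F\|_0=\big\|bAw_0+sp\cdot\nabla w_0-(a+2kz_1)(1-\Pi)y\big\|_0\lesssim|s|^{-1}\|F\|_1.$$

Apply the case $F=0$ to $w-w_0$.

*Step 3.* Extend $H$ as for (10) and put $\hat w=P^{-1}\hat H$. By (13) and the Paley–Wiener theorem, $w(0)=w_t(0)=0$ and $E_T(w)\lesssim\|H\|_{Y_T}$ for $T\le1$. By (7), $w$ is the solution of $\mathcal Lw=H-Q_zw$ with zero data. Then (10) gives the full estimate.

For uniqueness, let $w$ solve the homogeneous problem on $[0,T]$. Extend the source $-Q_zw$ and use Proposition 6 to extend $w$ to $\tilde w\in X_\infty$. Then $(\mathcal L+Q_z)\tilde w$ vanishes on $(0,T)$. The multiplier $P^{-1}$ is bounded and holomorphic in a half-plane, hence causal. So $w=0$. ∎

**Proof of (a).** Take $z=(\psi_0,\psi_1)$ and $G^0=-2\ell e^{-t}\nabla\psi_0\cdot\nabla\psi_1$. Extend $f$ by zero, and let $\varphi$ be the linear solution with data $d$ and source $(f,G^0)$. Then $\psi=\varphi+w$ solves (1) exactly when $w$ has zero data and

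$$\mathcal Lw+Q_zw=-\big[N(\varphi,\varphi)+(0,G^0)\big]-\big[2N(\varphi,w)-Q_zw\big]-N(w,w).$$

All three terms lie in $Y_T^0$. The norm of the first tends to zero with $T$. The proof of (11) gives

$$\|2N(\varphi,w)-Q_zw\|_{Y_T}\lesssim\Big(E_T(\varphi)+\sup_{[0,T]}\big(\|\varphi_t-z_1\|_{3/2+\varepsilon}+|\ell|\|\varphi-z_0\|_{H^{5/2+\varepsilon}}\big)\Big)\|w\|_{X_T},\tag{14}$$

and the factor in parentheses also tends to zero with $T$. Lemma 7 and (11) therefore give a contraction on a small ball of $X_T$ when $T$ is small.

The functions $\varphi$ and $G^0$ depend locally Lipschitz continuously on $(d,f)$. So the same $z$, $T$ and ball work for nearby data, and the fixed point is Lipschitz in the data. Admissibility is an open condition, so it persists if the ball, $T$ and the neighbourhood are small.

**Proof of (b).** Let $\psi'$ be another solution. Suppose that it agrees with $\psi$ exactly up to a time $t_0<T$, possibly $t_0=0$. Shift $t_0$ to $0$. The difference $w$ has no history and zero data, and

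$$\mathcal Lw+Q_zw=-\big[2N(\varphi,w)-Q_zw\big],\qquad\varphi=\tfrac12(\psi+\psi'),\quad z=(\psi,\psi_t)(t_0).$$

Lemma 7 and (14) force $w=0$ for a short further time, a contradiction. ∎

## 6. Sharpness: proof of Theorem 1(c)

Suppose that $T,C,m$ exist. Let the ball be $\{|x|<r\}$, and decrease $T$ so that $c_\infty T\le r/4$. On the ball, the coefficients $\mu,p$ of Section 5 are constant. By assumption, $\mu+p\cdot e_0/c_\infty<0$ for some unit vector $e_0$.

Consider the symbol

$$P(s,\xi)=b\,(|\xi|^2+c_\infty^{-2}s^2)+\mu s^2+isp\cdot\xi.$$

With $s=|\xi|z$, $e=\xi/|\xi|$ and $y=|\xi|^{-\gamma}$, the equation $P=0$ becomes

$$1+\frac{z^2}{c_\infty^2}+y\,\frac{\mu z^2+izp\cdot e}{yc^2+c_\infty^2\tau^\gamma z^\gamma}=0.$$

The implicit function theorem gives a smooth root $z(y,e)$ with $z(0,e)=ic_\infty$. Differentiating at $y=0$, we find

$$\operatorname{Re}s(\xi)=-\frac{c_\infty^{1-\gamma}\sin(\pi\gamma/2)}{2\tau^\gamma}\Big(\mu+\frac{p\cdot e}{c_\infty}\Big)|\xi|^{1-\gamma}+O(|\xi|^{1-2\gamma}).$$

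Take a nonzero $q\in C_c^\infty(\mathbb R^n)$ supported close to $e_0$. For large $j$ we have $\operatorname{Re}s(j\xi)\gtrsim j^{1-\gamma}$ on its support. Define

$$\Phi_j(t,x)=\int e^{-s(j\xi)t-ijx\cdot\xi}\,s(j\xi)^{1-\gamma}q(\xi)\,d\xi.$$

Let $P^{\mathsf T}$ be the transpose of the constant-coefficient operator with symbol $P$. In it, $D^\gamma$ is replaced by

$$\Phi\mapsto-\int_t^\infty g_{1-\gamma}(t'-t)\,\Phi_t(t')\,dt',$$

which multiplies $e^{-st}$ by $s^\gamma$. Hence

$$P^{\mathsf T}\Phi_j=0,\qquad\int_0^\infty g_{1-\gamma}(t)\Phi_j(t,x)\,dt=(\mathcal Fq)(jx),$$

where $\mathcal F$ is the Fourier transform.

For $t\ge T/2$, every derivative of $\Phi_j$ is $O(j^{C'}e^{-c'j^{1-\gamma}t})$.

For $0\le t\le T$ and $r/2\le|x|\le r$, every derivative is $O(j^{-\infty})$. Indeed, the phase $its(j\xi)/j-x\cdot\xi$ is bounded in $C^\infty$ and has nonnegative imaginary part. Its gradient tends to $-x-c_\infty t\xi/|\xi|$, which has length at least $r/4$. These are the hypotheses of the non-stationary phase lemma [16, Theorem 7.7.1].

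Let $\Theta_j=\zeta_1(t)\zeta_2(x)\Phi_j$, with smooth cutoffs chosen as follows. The function $\zeta_1$ equals $1$ on $[0,T/2]$ and is supported in $[0,T)$. The function $\zeta_2$ equals $1$ for $|x|\le r/2$ and is supported in the ball. Then

$$P^{\mathsf T}\Theta_j=-\zeta_2P^{\mathsf T}((1-\zeta_1)\Phi_j)+[P^{\mathsf T},\zeta_2](\zeta_1\Phi_j)=O(j^{-\infty})$$

on $[0,T]\times\Omega$. Testing the equation for $w=\psi-\bar\psi$ with $\Theta_j$ gives

$$\iint w\,P^{\mathsf T}\Theta_j=\tau^\gamma\iint g_{1-\gamma}\psi_2\Theta_j+\iint(kw_t^2+\ell|\nabla w|^2)\,\partial_t\Theta_j.$$

Take $\psi_2=\sigma\zeta(jx)$, where $\zeta\in C_c^\infty$ is real and $\int\zeta\,\mathcal Fq\ne0$. By hypothesis, $\|w\|_{H^1}\lesssim\sigma j^m$ for small $\sigma>0$. Divide by $\sigma$ and let $\sigma\to0$. The quadratic term disappears, and we obtain

$$j^{-n}\Big|\int\zeta\,\mathcal Fq\Big|=O(j^{-\infty}),$$

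a contradiction. ∎

## 7. Proof of Theorem 3

*Step 1: kernel asymptotics.* Put $\vartheta=1-\gamma$ if $\gamma<1$, and $\vartheta=1$ if $\gamma=1<\beta$. By (3),

$$|L(i\omega,\lambda)|\gtrsim W\langle\omega\rangle^{\vartheta-1}\ge\lambda.$$

In the slit plane we have $|s\,\partial_sL|\lesssim W$, and $|L|\gtrsim\lambda$ near $s=0$. Hence, for small $c_0>0$, the bound $|L|\gtrsim\lambda$ holds on and to the right of the curve

$$\mathcal C=\{i\omega-c_0\min(|\omega|,|\omega|^\vartheta):\omega\in\mathbb R\}.$$

In that region,

$$\lambda R-c^{-2}=c^{-2}R\,(c^2\lambda-L)=O(|s|^\gamma+|s|^3).$$

For $p>-1$, let $r_p$ be the inverse Laplace transform of $s^pR$, restricted to $t>0$. Then

$$r_p(t)=\frac1{2\pi i}\int_{\mathcal C}e^{st}s^pR\,ds.$$

For $p\le0$ this follows by contour deformation, and for larger $p$ from $r_{p+1}=r_p'$. Hankel's formula for $1/\Gamma$ now gives, uniformly in $\lambda$,

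$$\lambda r_p(t)=c^{-2}g_{-p}(t)+O(t^{-1-p-\gamma})\qquad(t\ge1).\tag{15}$$

Let $\psi^d$ be the linear solution with data $d$ and zero source. By (7) and (15), for $j=0,1,2$ and $t\ge1$,

$$\|\partial_t^j(\psi^d-\Psi)\|_2\lesssim t^{-j-\nu-\gamma},\qquad\|\partial_t^j\Psi\|_2\lesssim t^{-j-\nu}.\tag{16}$$

*Step 2: estimates on unit intervals.* Let $H=(F,G)=(f,0)-N(\psi,\psi)$, which lies in $Y_\infty$. Put $J_m=[m-1,m+1]\cap[0,\infty)$ and $y_m=\|H\|_{Y_{J_m}}$, adding $\|G(0)\|_\rho$ to $y_0$. For integers $i\ge0$, set

$$x_i(w)=E_{[i,i+1]}(w)+\sup_{[i,i+1]}\|w_t\|_{3/2+\varepsilon}.$$

Split $H$ by a partition of unity consisting of translates of one smooth function, subordinate to the $J_m$. Consider the effect of the $m$-th piece on $[i,i+1]$. It vanishes if $m\ge i+2$. If $|m-i|\le1$, apply Proposition 6. If $m\le i-2$, apply (15) with $p=0,1,2$, for which $g_{-p}=0$. We get

$$x_i(\psi-\psi^d)\lesssim\sum_m\langle i-m\rangle^{-2-\gamma}y_m,\qquad\sup_{[i,i+1]}\|\psi-\psi^d\|_2\lesssim\sum_m\langle i-m\rangle^{-1-\gamma}y_m.\tag{17}$$

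By (11), for $m\ge1$,

$$y_m\lesssim m^{-3}+S_{J_m}(\psi)\big(x_{m-1}(\psi)+x_m(\psi)\big).\tag{18}$$

*Step 3: absorption.* Since $(y_m)$ is square summable, (16) and (17) show that $x_i(\psi)\to0$ and $\|\psi(t)\|_2\to0$. Interpolating with the stronger bound in (6), we find that $S_{J_m}(\psi)\to0$.

For $B\ge1$, let $w_i=\min(\langle i\rangle,B)^{1+\nu}$. Splitting the sum at $m=i/2$ shows that

$$\sum_m\langle i-m\rangle^{-2-\gamma}\,w_i/w_m\lesssim1$$

uniformly in $i$ and $B$. The finite number $U_B=\sup_iw_ix_i(\psi)$ therefore satisfies

$$U_B\le C(m_0)+C\sup_{m\ge m_0}S_{J_m}(\psi)\,U_B.$$

Choose $m_0$ large, absorb the last term, and let $B\to\infty$. This gives $x_i(\psi)=O(i^{-1-\nu})$. By (18), $y_m=o(m^{-1-\nu})$.

The two sums in (17) are then $o(i^{-1-\nu})$ and $O(i^{-1-\nu})$ respectively, because $\nu\le\gamma$. Together with (16) and $\gamma\le1$, this proves the theorem. ∎

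## 8. Proof of Theorem 4

Put $\sigma=|1-\gamma|+|1-\beta|$. By Theorem 2 we may assume $\sigma\le1/16$.

Since $\chi\psi_1=0$, the remaining data factors in (9) are $O(\min(|s|^{\gamma-1},|s|^{-1}))$. Hence $\psi$ and $\varphi$ have norm $\lesssim M$ in $L^2(\mathbb R_+;V^2)$. The equation for $\varphi$ then gives $\|\varphi_{ttt}\|_{L^2(\mathbb R_+;L^2)}\lesssim M$.

The difference $w=\psi-\varphi$ has zero data, and

$$\|w\|_Z:=\|w\|_{H^2(\mathbb R_+;V^{-1/4})}+\|w\|_{L^2(\mathbb R_+;V^{7/4})}\approx\|(\langle s\rangle^2+A)\hat w\|_{L^2(i\mathbb R;V^{-1/4})}$$

is finite. By interpolation and the trace theorem, this norm controls $w$ in $L^\infty V^{5/4}$ and $w_t$ in $L^2V^{3/4}\cap L^\infty V^{1/4}$.

We have $\mathcal Lw=e-N(\psi+\varphi,w)$, where

$$\hat e=\tau\big(1-(\tau s)^{\gamma-1}\big)\big(\widehat{\varphi_{ttt}}+c^2A\widehat{\varphi_t}\big)+\delta(1-s^{\beta-1})A\widehat{\varphi_t}.$$

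*The error $e$.* On $s=i\omega$, both scalar factors are $O(\sigma(|\omega|^{1/8}+|\omega|^{-1/8}))$. For $|\omega|\ge1$,

$$(\langle\omega\rangle^2+\lambda)\,|R|\,|\omega|^{1/8}\lesssim\lambda^{1/8}.$$

If $|\omega|\le2\varpi$, this follows from (3) and $\varpi\lesssim\lambda$. Otherwise (4) gives $(\langle\omega\rangle^2+\lambda)|R|\lesssim|\omega|^{-\gamma}$.

For $|\omega|\le1$, write $\widehat{\varphi_{ttt}}=s\widehat{\varphi_{tt}}-\psi_2$ and $\widehat{\varphi_t}=s\hat\varphi-\psi_0$. Then use (3) and $|\omega|^{-1/8}\in L^2(-1,1)$. Altogether, $e$ contributes $O(\sigma M)$ to $\|w\|_Z$.

*The nonlinear term.* By (3), it suffices to estimate this term in $L^2V^{-1/4}$. We use three facts:

- Multiplication by an $H^{3/2+\varepsilon}$ function is bounded on $V^{-1/4}$, by interpolation and duality.
- The gradient maps $V^{3/4}$ to $V^{-1/4}$, by interpolation.
- $H^1\cdot H^{1/4}\subset L^6\cdot L^{12/5}\subset L^{12/7}\subset V^{-1/4}$.

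With $\Phi=\psi+\varphi$, the first two facts handle $\Phi_tw_{tt}$ and $\ell\nabla\Phi\cdot\nabla w_t$. The third handles $\Phi_{tt}w_t$ and $\ell\nabla\Phi_t\cdot\nabla w$. Thus

$$\|w\|_Z\lesssim\sigma M+M\|w\|_Z.$$

Absorbing the last term proves the estimate.

*Optimality.* Take $k=\ell=0$, $d=0$ and $f=e^{-t}\phi_1$, where $\phi_1$ is a small first eigenfunction of $A$. Then $\hat\psi=R(s,\lambda_1)\phi_1/(1+s)$. At $\gamma=\beta=1$,

$$\partial_\gamma L=\tau s\log(\tau s)(s^2+c^2\lambda_1),\qquad\partial_\beta L=\delta\lambda_1s\log s.$$

For each of the four types, $\partial_\alpha L|_{\alpha=1}$ is therefore nonzero at a fixed large real $s$. So, as $\alpha\to1$,

$$\sup_t\|w(t)\|_0\ge s\|\hat w(s)\|_0\gtrsim1-\alpha.\qquad∎$$
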